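\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\odd}{odd}

\title{Generators for interpolated multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{multiple zeta values, interpolation, Hoffman basis, two-one formula}
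\subjclass[2020]{Primary 11M32}

\begin{document}

\begin{abstract}
We prove an analogue of Hoffman's spanning conjecture for Yamamoto's
polynomials $\zeta^t(\bk)$: each of them is a $\Z_{(2)}[t]$-linear
combination of those whose entries all lie in $\{2,3\}$ or all lie in
$\{1,2\}$. Neither family suffices alone. The first gives a basis of the
motivic multiple zeta values whenever $t$ is an algebraic integer.
The second spans all multiple zeta values whenever $t$ is not an algebraic
unit, in particular for every rational $t\ne\pm1$.
\end{abstract}

\maketitle

\section{Introduction}
A tuple $\bk=(k_1,\ldots,k_n)$ of positive integers with $k_1\geq2$ is called
an admissible index, of weight $k_1+\cdots+k_n$ and depth $\dep(\bk)=n$.
Its multiple zeta value (MZV) is
\[\zeta(\bk)=\sum_{m_1>\cdots>m_n>0}\frac{1}{m_1^{k_1}\cdots m_n^{k_n}}.\]
Yamamoto \cite{Y} attached to $\bk$ the polynomial
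\begin{equation}\label{eq:def}
\zeta^t(\bk)=\sum_{\mathbf{p}}t^{\,n-\dep(\mathbf{p})}\zeta(\mathbf{p}),
\end{equation}
the sum being over the contractions $\mathbf{p}$ of $\bk$, that is, over the
$2^{n-1}$ ways of turning some of its commas into plus signs. This is the MZV
at $t=0$ and the multiple zeta-star value $\zeta^\star(\bk)$ at $t=1$.
He extended the harmonic product, the sum formula and the cyclic sum formula
to these polynomials, and further relations were obtained in \cite{HI,TW}.

A basic purpose of such relations is to reduce all values to a small explicit
set. At $t=0$, Hoffman \cite{H} conjectured that the indices with entries in
$\{2,3\}$ are enough. Brown \cite{B} proved this by showing that they give a
basis of the motivic MZVs. Hirose \cite{Hi} has recently shown that the
coefficients lie in the ring $\Z_{(2)}$ of rational numbers with odd
denominator. The analogue at $t=1$ was conjectured in \cite{IKOO} and studied
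motivically by Glanois \cite{G}. The indices with entries in $\{1,2\}$ form a
second natural family. At $t=0$ they generate all MZVs over $\Z$, by duality
and a theorem of Hirose, Maesaka, Seki and Watanabe \cite{HMSW}. At $t=1$
those ending in $1$ are the subject of the two-one formula
\[\zeta^\star\bigl(\{2\}^{j_1},1,\ldots,\{2\}^{j_n},1\bigr)
=2^n\zeta^{1/2}(2j_1+1,\ldots,2j_n+1),\]
conjectured by Ohno and Zudilin \cite{OZ} and proved by Zhao \cite{Z}.
Here $\{2\}^j$ stands for $j$ consecutive entries $2$.

Neither spanning theorem holds for all $t$. In weight $3$ the only index of
the second family is $(2,1)$, in weight $4$ the only index of the first is
$(2,2)$, and
\begin{equation}\label{eq:fail}
\zeta^t(2,1)=(1+t)\zeta(3),\qquad
\zeta^t(2,2)=\bigl(\tfrac34+t\bigr)\zeta(4).
\end{equation}
Our main result says that the two families together always suffice.
Write $I_w^{12}$ and $I_w^{23}$ for the sets of admissible indices of weight
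$w\geq2$ with all entries in $\{1,2\}$ and in $\{2,3\}$, respectively.

\begin{thm}\label{thm:main}
For every admissible index $\bk$ of weight $w$, we have
\[\zeta^t(\bk)\in\sum_{\bl\in I_w^{12}\cup I_w^{23}}
\Z_{(2)}[t]\,\zeta^t(\bl).\]
\end{thm}

In particular, entries at most $3$ generate all the polynomials over $\Q[t]$,
and \eqref{eq:fail} shows that $3$ cannot be lowered. The reason behind the
theorem is arithmetic. One family can degenerate only at algebraic units,
and the other never degenerates at an algebraic integer.

\begin{thm}\label{thm:12}
For each $w\geq2$ there is a monic polynomial $F_w\in\Z[t]$ with $F_w(0)=1$
such that
\[F_w(t)\,\zeta(\bk)\in\sum_{\bl\in I_w^{12}}\Z[t]\,\zeta^t(\bl)\]
for every admissible $\bk$ of weight $w$. Hence, if $\alpha\in\C$ is not an
algebraic unit, every MZV of weight $w$ is a $\Q(\alpha)$-linear combination
of the numbers $\zeta^\alpha(\bl)$, $\bl\in I_w^{12}$.
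\end{thm}

Let $\zeta^\fm(\bk)$ be the motivic MZV \cite{B}, and define
$\zeta^{\fm,t}(\bk)$ as in \eqref{eq:def}.

\begin{thm}\label{thm:23}
The matrix expressing $(\zeta^{\fm,t}(\bh))_{\bh\in I_w^{23}}$ in the basis
$(\zeta^\fm(\bh))_{\bh\in I_w^{23}}$ has entries in $\Z_{(2)}[t]$, and its
determinant $D_w(t)$ lies in $1+2\Z_{(2)}[t]$. Hence, if $\alpha\in\C$ is
transcendental, or algebraic and integral at some prime above $2$, then the
$\zeta^{\fm,\alpha}(\bh)$ form a basis over $\Q(\alpha)$ of the motivic MZVs
of weight $w$.
\end{thm}

The case $\alpha=0$ of these two theorems is the earlier work quoted above.
The proof of Theorem \ref{thm:12} is self-contained. Its idea is to study the
point $t=\infty$, where the $\{1,2\}$-family degenerates to another set of
generators over $\Z$. Theorem \ref{thm:23} rests on the results of Brown and
Hirose, together with a vanishing statement that we extract from Hirose's
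construction.

We prove no linear independence of real numbers. We also do not determine the
span of the $\{1,2\}$-family when $\alpha$ is a unit, so the relations among
the two-one values at $\alpha=1$ are not settled here.

Section 2 fixes the algebraic notation. In Section 3 we derive a recursion for
truncated iterated integrals and obtain from it the generators needed at
$t=\infty$. Theorem \ref{thm:12} is proved in Section 4, and Theorems
\ref{thm:23} and \ref{thm:main} in Section 5.

\section{Algebraic setup}
Let $\frh=\Z\langle x,y\rangle$, graded by the length of words. To an
admissible index $\bk$ we attach the word
\[u(\bk)=x^{k_1-2}\,yx^{k_2-1}\cdots yx^{k_n-1},\]
so that $x\,u(\bk)\,y=x^{k_1-1}y\cdots x^{k_n-1}y$ is the usual word of $\bk$.
This is a bijection between the admissible indices of weight $w$ and all words
of length $w-2$. Define a linear map $Z\colon\frh\to\R$ by
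$Z(u(\bk))=\zeta(\bk)$, and extend it linearly over $\Z[t,t^{-1}]$.
If $xuy=a_1\cdots a_w$ with $a_i\in\{x,y\}$, then
\begin{equation}\label{eq:int}
Z(u)=\int_{1>s_1>\cdots>s_w>0}\prod_{i=1}^w\omega_{a_i}(s_i)\,ds_i,
\qquad\omega_x(s)=\frac1s,\quad\omega_y(s)=\frac1{1-s}.
\end{equation}

The letters $y$ of $u(\bk)$ correspond to the commas of $\bk$, and contracting
a comma changes that letter into $x$. Therefore
\begin{equation}\label{eq:sigma}
\zeta^t(\bk)=Z\bigl(\sigma_t(u(\bk))\bigr),
\end{equation}
where $\sigma_t$ is the $\Z[t]$-algebra automorphism of $\frh[t]$ with
$\sigma_t(x)=x$ and $\sigma_t(y)=y+tx$. This is the operator $S^t$ of
\cite{Y} in our notation.

Let $\cZ_w\subset\R$ be the $\Z$-span of the MZVs of weight $w$.
It is finitely generated, and $\zeta^t(\bk)\in\cZ_w[t]$ for $\bk$ of weight
$w$. We use Nakayama's lemma in the following form: if $M$ is a finitely
generated module over a commutative ring $A$, and $M=aM$ for some $a\in A$,
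then some element of $1+aA$ annihilates $M$.

\section{A recursion for truncated integrals}

\subsection{The truncated generating series}
Discretizing \eqref{eq:int} is an idea of Maesaka, Seki and Watanabe
\cite{MSW}, and a difference equation in the truncation parameter is the
method of \cite{HMSW}. We obtain such an equation by exchanging two linear
factors of a noncommutative polynomial, a device familiar from the theory of
Yang--Baxter maps \cite{V}.

In the ring $R=\Q\langle\!\langle x,y\rangle\!\rangle$, put
$X_n=(1-x/n)^{-1}$, $Y_n=(1-y/n)^{-1}$ and
\[\Phi_N=(X_{N-1}Y_1)(X_{N-2}Y_2)\cdots(X_1Y_{N-1}),\qquad\Phi_1=1.\]
Define $\Lambda_N\in R$ by
\begin{equation}\label{eq:Lambda}
\Phi_N\equiv1+x\Lambda_Ny\pmod{yR+Rx}.
\end{equation}

\begin{lem}\label{lem:limit}
The coefficient of a word $u$ in $\Lambda_N$ tends to $Z(u)$ as $N\to\infty$.
\end{lem}
\begin{proof}
Write $xuy=a_1\cdots a_w$. The coefficient is the sum of
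$N^{-w}\prod_i\omega_{a_i}(n_i/N)$ over the integers
$N>n_1\geq\cdots\geq n_w>0$ such that $n_i>n_{i+1}$ whenever
$a_ia_{i+1}=yx$. Attach to each term the set of points of the simplex in
\eqref{eq:int} with $\lceil Ns_i\rceil=n_i$ for all $i$. This cell has volume
at least $N^{-w}/w!$, and exactly $N^{-w}$ if the $n_i$ are distinct.

Spreading each term uniformly over its cell, we write the sum as the integral
of a step function. These functions converge pointwise to the integrand of
\eqref{eq:int}. They are bounded by $2^ww!$ times that integrand, because
$\omega_{a_i}(n_i/N)\leq2\omega_{a_i}(s_i)$ on the cell. The lemma follows by
dominated convergence.
\end{proof}

Let $h$ be a central variable. Comparing powers of $h$, we see that there is a
unique $\delta\in\frh[[h]]$ with
\begin{equation}\label{eq:delta}
\delta=h\bigl((y+\delta)(x+\delta)-xy\bigr).
\end{equation}
Its coefficient of $h^j$ is homogeneous of degree $j+1$, so any rational value
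of $h$ gives an element of $R$. Put $x'=x+\delta$, $y'=y+\delta$ and
\begin{align*}
T_h(f)&=(1-hx)^{-1}(1-hy)\,f(x',y')\,(1-hx)(1-hy)^{-1},\\
c(h)&=h^2(1-hx)^{-1}(1-hy)^{-1}.
\end{align*}

\begin{prop}\label{prop:rec}
For $N\geq1$, we have $\Lambda_{N+1}=c(1/N)+T_{1/N}(\Lambda_N)$.
\end{prop}
\begin{proof}
Take $h=1/N$. By \eqref{eq:delta} we have $y'x'=xy+N\delta$, and hence
\begin{equation}\label{eq:exchange}
(m-y')(n-x')=(n-x)(m-y)\qquad(m+n=N).
\end{equation}
For $m,n\geq1$, taking inverses gives
$Y_mX_n=(1-x'/n)^{-1}(1-y'/m)^{-1}$. Thus
\[\Phi_{N+1}=X_N(Y_1X_{N-1})\cdots(Y_{N-1}X_1)Y_N=X_N\,\Phi_N(x',y')\,Y_N.\]
The cases $m=0$ and $n=0$ of \eqref{eq:exchange} read
\[X_Ny'=y(1-hx')^{-1}\in yR,\qquad x'Y_N=(1-hy')^{-1}x\in Rx.\]
Substituting $x',y'$ into \eqref{eq:Lambda}, we therefore get
\[\Phi_{N+1}\equiv X_NY_N+X_Nx'\,\Lambda_N(x',y')\,y'Y_N\pmod{yR+Rx}.\]
Since $x'-y'=x-y$, we also have
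\begin{align*}
X_Nx'&\equiv X_N(x-y)\equiv xX_N(1-hy)&&\pmod{yR},\\
y'Y_N&\equiv(y-x)Y_N\equiv(1-hx)Y_Ny&&\pmod{Rx}.
\end{align*}
Finally $X_NY_N\equiv1+x\,c(h)\,y$ modulo $yR+Rx$, and the assertion follows.
\end{proof}

Write $T_h=\sum_{k\geq0}h^k\rho_k$ and $c(h)=\sum_{k\geq2}h^kc_k$.
Here $\rho_k\colon\frh\to\frh$ is $\Z$-linear and raises degrees by $k$, and
$c_k=\sum_{i+j=k-2}x^iy^j$. Clearly $\rho_0$ is the identity. Put $p=x-y$.
The coefficient of $h$ in $\delta$ is $yx-xy=xp-px=yp-py$, so
\[\rho_1(f)=pf+(fp-pf)-fp=0.\]
Let $I_w^{\geq2}$ be the set of indices of weight $w$ without an entry $1$.
For $\bk=(k_1,\ldots,k_n)\in I_w^{\geq2}$, put
\[P_\bk=\rho_{k_1}\cdots\rho_{k_{n-1}}(c_{k_n})\in\frh,\]
which is homogeneous of degree $w-2$. We denote the coefficient of a word $u$
in $f$ by $\langle f,u\rangle$.

\begin{cor}\label{cor:drop}
For every word $u$ of length $w-2$, we have
\[Z(u)=\sum_{\bk\in I_w^{\geq2}}\langle P_\bk,u\rangle\,\zeta(\bk).\]
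\end{cor}
\begin{proof}
Since $\Lambda_1=0$, Proposition \ref{prop:rec} gives
\begin{align*}
\Lambda_N&=\sum_{m=1}^{N-1}T_{1/(N-1)}\cdots T_{1/(m+1)}\bigl(c(1/m)\bigr)\\
&=\sum_{n\geq1}\ \sum_{k_1,\ldots,k_n\geq2}\
\sum_{N>m_1>\cdots>m_n>0}\frac{P_{(k_1,\ldots,k_n)}}{m_1^{k_1}\cdots m_n^{k_n}}.
\end{align*}
Take the coefficient of $u$ and apply Lemma \ref{lem:limit}.
\end{proof}

In particular the $\zeta(\bk)$, $\bk\in I_w^{\geq2}$, generate $\cZ_w$.
This is the theorem of \cite{HMSW}. What we need in addition is the explicit
shape of the coefficients.

\subsection{Reduction modulo $y^2$}
Let $(y^2)$ be the two-sided ideal generated by $y^2$. It is spanned by the
words containing $yy$.

\begin{lem}\label{lem:y2}
For $f\in\frh$, we have
\[T_h(f)\equiv\Bigl(1+\sum_{k\geq2}h^kx^{k-2}yx\Bigr)\,f\,
\Bigl(1-\sum_{k\geq2}h^kp^{k-2}xy\Bigr)\pmod{(y^2)}.\]
\end{lem}
\begin{proof}
We compute in $(\frh/(y^2))[[h]]$, where \eqref{eq:delta} again has a unique
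solution. Put $g=1-hp$, $x_0=gxg^{-1}$ and $y_0=gyg^{-1}$. As $g$ commutes
with $p$, we have $x_0-x=y_0-y$. From $y(1-hx)=yg$ and $gy=(1-hx)y$ we obtain
\[y_0(1-hx_0)=gy(1-hx)g^{-1}=(1-hx)y.\]
This says that $y_0-y$ satisfies \eqref{eq:delta}. So $x'=x_0$, $y'=y_0$ and
$f(x',y')=gfg^{-1}$. It remains to note that
\begin{align*}
(1-hx)^{-1}(1-hy)g&=1+h^2(1-hx)^{-1}yx,\\
g^{-1}(1-hx)(1-hy)^{-1}&=1-h^2g^{-1}xy.\qedhere
\end{align*}
\end{proof}

Call a word \emph{reduced} if it does not begin with $y$ and does not contain
$yy$. Equivalently, it is a product, possibly empty, of factors $x$ and $xy$.

\begin{prop}\label{prop:reduced}
The numbers $Z(v)$, with $v$ a reduced word of length $w-2$, generate $\cZ_w$
over $\Z$.
\end{prop}
\begin{proof}
Modulo the left ideal $\frh y+(y^2)$, we have $c_k\equiv x^{k-2}$, and
Lemma \ref{lem:y2} gives $\rho_k(f)\equiv x^{k-2}yxf$ for $k\geq2$. Hence
\begin{equation}\label{eq:left}
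P_\bl\equiv u(\bl)\pmod{\frh y+(y^2)}
\end{equation}
for every index $\bl$ without an entry $1$. Modulo the right ideal
$y\frh+(y^2)$, the same lemma gives $\rho_2(f)\equiv-fxy$. Hence
\begin{equation}\label{eq:right}
P_{(\{2\}^j,\bl)}\equiv(-1)^jP_\bl\,(xy)^j\pmod{y\frh+(y^2)}.
\end{equation}

Each $\bk\in I_w^{\geq2}$ is uniquely of the form $(\{2\}^j,\bl)$, where
either $\bl=(2)$ or the first entry of $\bl$ is at least $3$. Put $j(\bk)=j$
and
\[v(\bk)=u(\bl)\,(xy)^j.\]
The word $u(\bl)$ does not contain $yy$, and it is either empty or begins and
ends with $x$. So $v(\bk)$ is reduced, and its coefficients can be read off
from \eqref{eq:right}.

Let $\bk'=(\{2\}^{j'},\bl')\in I_w^{\geq2}$ be decomposed in the same way.
If $j'>j$, then $\langle P_{\bk'},v(\bk)\rangle=0$, because $v(\bk)$ does not
end with $(xy)^{j+1}$. If $j'=j$, then
\[\langle P_{\bk'},v(\bk)\rangle=(-1)^j\langle P_{\bl'},u(\bl)\rangle,\]
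which by \eqref{eq:left} is $(-1)^j$ for $\bl'=\bl$ and $0$ otherwise.
Corollary \ref{cor:drop} now yields
\[Z(v(\bk))\in(-1)^j\zeta(\bk)+\sum_{j(\bk')<j}\Z\,\zeta(\bk').\]
By induction on $j$, every $\zeta(\bk)$ with $\bk\in I_w^{\geq2}$ is an
integral combination of the $Z(v)$. These values generate $\cZ_w$ by
Corollary \ref{cor:drop}.
\end{proof}

\section{Application to the indices with entries $1$ and $2$}
The words $u(\bl)$, $\bl\in I_w^{12}$, are exactly the products of length
$w-2$ of factors $y$ and $yx$. We examine their images under $\sigma_t$ at
the two points $t=0$ and $t=\infty$.

\begin{prop}\label{prop:ends}
Put $\tau=t^{-1}$. There are $f\in1+t\Z[t]$ and $g\in1+\tau\Z[\tau]$ such that
\[f\cdot\cZ_w\subset\sum_{\bl\in I_w^{12}}\Z[t]\,\zeta^t(\bl),\qquad
g\cdot\cZ_w\subset\sum_{\bl\in I_w^{12}}\Z[\tau]\,\zeta^t(\bl).\]
\end{prop}
\begin{proof}
The duality of MZVs says that $Z(u)$ is unchanged if we reverse $u$ and
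exchange $x$ with $y$. It matches $I_w^{12}$ with $I_w^{\geq2}$. So, by
Corollary \ref{cor:drop}, the constant terms of the $\zeta^t(\bl)$,
$\bl\in I_w^{12}$, generate $\cZ_w$. The quotient $M$ of $\cZ_w[t]$ by the
$\Z[t]$-span of these polynomials thus satisfies $M=tM$, and Nakayama's lemma
provides $f$.

For the second assertion, consider
\[a=x+\tau y=\tau\sigma_t(y),\qquad
b=(x+\tau y)y=\tau\sigma_t(yy)-\sigma_t(yx).\]
Let $q\in\frh[\tau]$ run over the products of $a$'s and $b$'s of degree $w-2$
in $x,y$. Since $\sigma_t$ is multiplicative, the right hand expressions and
\eqref{eq:sigma} show that
\[Z(q)\in\sum_{\bl\in I_w^{12}}\Z[\tau]\,\zeta^t(\bl).\]
On the other hand, $Z(q)\in\cZ_w[\tau]$. At $\tau=0$ the factors $a,b$ become
$x,xy$, so the $q$ become the reduced words. By Proposition
\ref{prop:reduced}, the constant terms of the $Z(q)$ generate $\cZ_w$.
Hence $M'=\cZ_w[\tau]/\sum_q\Z[\tau]Z(q)$ satisfies $M'=\tau M'$, and
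Nakayama's lemma provides $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:12}]
As $\cZ_w$ is finitely generated, we can choose an integer $m$, larger than
$\deg_tf$ and $\deg_\tau g$, such that
\[t^mg\cdot\cZ_w\subset\sum_{\bl\in I_w^{12}}\Z[t]\,\zeta^t(\bl).\]
Then $F_w=t^mg+f$ is monic, has constant term $1$, and satisfies the required
inclusion. Every root of such a polynomial is an algebraic unit. For any other
$\alpha$ we may put $t=\alpha$ and divide by $F_w(\alpha)$.
\end{proof}

\begin{cor}
Let $\alpha\ne\pm1$ be a rational number in lowest terms, and let $\ell$ be a
prime dividing its numerator or its denominator. Then every MZV of weight $w$
is a $\Z_{(\ell)}$-linear combination of the $\zeta^\alpha(\bl)$,
$\bl\in I_w^{12}$.
\end{cor}
\begin{proof}
At $t=\alpha$, either $t$ or $\tau$ takes a value in $\ell\Z_{(\ell)}$.
Accordingly $f$ or $g$ becomes a unit of $\Z_{(\ell)}$.
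\end{proof}

For example, the values $\zeta^{1/2}(\bl)$ with entries $1$ and $2$ generate
all MZVs with odd denominators.

\section{Hoffman indices and the main theorem}

\subsection{Hirose's congruence}
Let $\cH_w$ be the $\Z_{(2)}$-span of the motivic MZVs of weight $w$.
By \cite[Theorem 1.1]{B} and \cite[Theorem 4 and \S1.2]{Hi}, it is free with
basis $\zeta^\fm(\bh)$, $\bh\in I_w^{23}$. Let $\odd(\bk)$ be the number of odd
entries of $\bk$, which has the same parity as the weight. For $r\in\Z$, put
\[\cF_r=2\cH_w+\sum_{\odd(\bk)\leq r}\Z_{(2)}\,\zeta^\fm(\bk),\]
where $\bk$ runs over admissible indices of weight $w$.

We recall a construction from \cite[\S\S2--6]{Hi}, keeping the letters used
there. Let $E$ be a finite set of auxiliary labels, and consider words in
letters $e_b$, $b\in\{0,1\}\sqcup E$. For $a\in\{1\}\cup E$, define
\[\partial_a(e_{b_1}\cdots e_{b_n})
=\sum_{i=1}^n\Bigl(\bigl[\{b_i,b_{i+1}\}=\{a,0\}\bigr]
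-\bigl[\{b_{i-1},b_i\}=\{a,0\}\bigr]\Bigr)
e_{b_1}\cdots\widehat{e_{b_i}}\cdots e_{b_n}.\]
Here $b_0=0$, $b_{n+1}=1$, and a bracket is $1$ if the condition in it holds
and $0$ otherwise. Let $W$ be the $\Z$-span of the words that neither contain
$e_1$ nor begin with $e_0$. It is stable under every $\partial_a$. A linear map
$\Theta\colon W\to\Z\langle e_a\mid a\in\{1\}\cup E\rangle$, called $T^{01}$
in \cite{Hi}, is defined by $\Theta(1)=1$ and
\[\Theta(v)=-\sum_{a\in\{1\}\cup E}e_a\,\Theta(\partial_av)\]
for nonempty words $v$. Let $\Delta$ be the ring homomorphism
$e_b\mapsto e_be_0$, and let $\varepsilon$ be the one that replaces every
auxiliary letter by $e_1$. For a word in $e_0,e_1$, let $I$ denote its
shuffle-regularized motivic iterated integral from $0$ to $1$.

\begin{thm}[{Hirose \cite[Proposition 6 and \S\S6--7]{Hi}}]\label{thm:Hirose}
Let $\bk$ be admissible of weight $w$, and put $r=\odd(\bk)$ and $n=(w+r)/2$.
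There are a set $E$, labels $a_1,\ldots,a_r\in E$, and a word $V\in W$ of
length $n$ with exactly $n-\dep(\bk)$ letters $e_0$, such that
\[Q=\partial_{a_r}\cdots\partial_{a_1}\Delta\Theta(V)\]
has the following properties.
\begin{enumerate}
\item $\zeta^\fm(\bk)\equiv I(\varepsilon Q)\pmod{\cF_{r-2}}$.
\item If a word $v$ occurs in $Q$ and has $d$ letters $e_0$, then
$I(\varepsilon v)$ is an integral combination of the $\zeta^\fm(\bl)$ with
$\bl\in I_w^{\geq2}$ and $\dep(\bl)=d$.
\end{enumerate}
Moreover, $\cF_r$ is spanned by $2\cH_w$ and the $\zeta^\fm(\bh)$ with
$\bh\in I_w^{23}$ and $\odd(\bh)\leq r$.
\end{thm}

\begin{rem}
In \cite{Hi} these statements are proved modulo confluence relations, which
hold for motivic MZVs and include duality. All auxiliary letters are first
replaced there by one letter $e_z$, and then a map $\lambda$ is applied.
This $\lambda$ is a shuffle homomorphism that kills $e_z$ and acts as
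$\varepsilon$ on the words ending in $e_0$. By \cite[\S7]{Hi}, a word $v$ of
$Q$ has only auxiliary letters after its last $e_0$. So its image is the
shuffle regularization of $\varepsilon v$, which gives the form stated above.
\end{rem}

\subsection{Vanishing of contractions}
Let $J$ be the two-sided ideal of $\Z\langle e_a\mid a\in\{1\}\cup E\rangle$
generated by the differences $e_a-e_1$.

\begin{lem}\label{lem:J}
If a word $v\in W$ has at least $m$ letters $e_0$, then $\Theta(v)\in J^m$.
\end{lem}
\begin{proof}
We use induction on the length, and may assume $m\geq1$. With
$\partial=\sum_{a\in\{1\}\cup E}\partial_a$, we have
\[\Theta(v)=-e_1\Theta(\partial v)-\sum_{a\in E}(e_a-e_1)\Theta(\partial_av).\]
Each word of $\partial_av$ has at least $m-1$ letters $e_0$, so the last sum
lies in $J^m$.

Now consider a maximal run of $e_0$'s in $v$. The labels on both sides of it
are nonzero, since $v$ does not begin with $e_0$ and the right boundary label
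is $1$. All deletions inside this run give the same word, and their
coefficients in $\partial v$ add up to $1-1=0$. Hence every word of
$\partial v$ still has at least $m$ letters $e_0$, and
$\Theta(\partial v)\in J^m$.
\end{proof}

\begin{prop}\label{prop:vanish}
If $\bk\in I_w^{\geq2}$ has an entry at least $4$, then
$\zeta^\fm(\bk)\in\cF_{\odd(\bk)-2}$.
\end{prop}
\begin{proof}
We use the notation of Theorem \ref{thm:Hirose}. Each word of
$\Delta\Theta(V)$ has the form $e_{b_1}e_0\cdots e_{b_n}e_0$ with all
$b_j\neq0$, so each word of $Q$ has at least $n-r$ letters $e_0$. Let $Q_0$ be
the part of $Q$ with exactly $n-r$ of them. An index in $I_w^{\geq2}$ of depth
$d>n-r$ has at most $w-2d\leq r-2$ odd entries. Thus Theorem \ref{thm:Hirose}
gives
\[\zeta^\fm(\bk)\equiv I(\varepsilon Q_0)\pmod{\cF_{r-2}},\]
and it is enough to prove $\varepsilon Q_0=0$.

A contribution to $Q_0$ arises only when each $\partial_{a_i}$ deletes a letter
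$e_0$, say the $j_i$-th one of the original word. These deletions do not change
the neighbours of the remaining letters $e_0$. So, for a fixed sequence
$(j_1,\ldots,j_r)$ of distinct positions, the coefficient is
\[\varphi(e_{b_1}\cdots e_{b_n})
=\prod_{i=1}^r\bigl([b_{j_i+1}=a_i]-[b_{j_i}=a_i]\bigr),\qquad b_{n+1}=1.\]
After applying $\varepsilon$, the resulting word does not depend on
$b_1,\ldots,b_n$. It therefore suffices to show $\varphi(\Theta(V))=0$.

Expanding the product, we write $\varphi$ as a sum of functionals, each
depending only on the letters in at most $r$ fixed positions. The degree $n$
part of $J^{r+1}$ is spanned by products of $n$ linear factors, at least $r+1$
of which have the form $e_a-e_1$. Each of our functionals kills such a product,
because one of these factors stands in a position that it ignores. Hence
$\varphi$ vanishes on $J^{r+1}$.

Finally, the number of letters $e_0$ in $V$ is
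\[n-\dep(\bk)=\sum_i\bigl(\lceil k_i/2\rceil-1\bigr).\]
Every odd entry contributes at least $1$. An even entry $\geq4$ contributes at
least $1$, and an odd entry $\geq5$ at least $2$. So the sum is at least $r+1$,
and $\Theta(V)\in J^{r+1}$ by Lemma \ref{lem:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:23}]
The matrix has entries in $\Z_{(2)}[t]$ because the $\zeta^\fm(\bh)$ form a
basis of $\cH_w$. Let $\bh\in I_w^{23}$ and $r=\odd(\bh)$. A contraction
$\mathbf{p}\ne\bh$ of $\bh$ has no entry $1$, has an entry at least $4$, and
satisfies $\odd(\mathbf{p})\leq r$. By Proposition \ref{prop:vanish},
\[\zeta^{\fm,t}(\bh)-\zeta^\fm(\bh)\in\cF_{r-2}[t].\]
Order $I_w^{23}$ by the number of odd entries. By the last assertion of
Theorem \ref{thm:Hirose}, the matrix is then unitriangular modulo $2$, so
$D_w\in1+2\Z_{(2)}[t]$. In particular $D_w\neq0$, which settles the case of
transcendental $\alpha$. If $\alpha$ is integral at a prime $\mathfrak{p}$
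above $2$, then $D_w(\alpha)\equiv1\pmod{\mathfrak{p}}$.
\end{proof}

\subsection{Combining the two families}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C$ be the quotient of $(\Z_{(2)}\cZ_w)[t]$ by the $\Z_{(2)}[t]$-span of
the $\zeta^t(\bl)$, $\bl\in I_w^{12}\cup I_w^{23}$. It is a finitely generated
$\Z_{(2)}[t]$-module. By Theorem \ref{thm:12} it is annihilated by the monic
polynomial $F_w$, so it is finitely generated over $\Z_{(2)}$.

By Theorem \ref{thm:23}, Cramer's rule and the period map
$\zeta^\fm(\bk)\mapsto\zeta(\bk)$, the module $C$ is also annihilated by
$D_w\in1+2\Z_{(2)}[t]$. Thus $C=2C$. Since $\Z_{(2)}$ is a local ring with
maximal ideal $(2)$, Nakayama's lemma gives $C=0$.
\end{proof}

\begin{cor}
For every $\alpha\in\C$, at least one of the two families
$\{\zeta^\alpha(\bl)\mid\bl\in\bigcup_wI_w^{12}\}$ and
$\{\zeta^\alpha(\bl)\mid\bl\in\bigcup_wI_w^{23}\}$ spans all MZVs over
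$\Q(\alpha)$, weight by weight.
\end{cor}
\begin{proof}
Use Theorem \ref{thm:23} if $\alpha$ is an algebraic integer, and Theorem
\ref{thm:12} otherwise.
\end{proof}

\begin{ex}
In weight $4$ we have $\cZ_4=\Z\,\zeta(3,1)$ and
\[\zeta^t(2,2)=(3+4t)\,\zeta(3,1),\qquad
\zeta^t(2,1,1)=4(1+t+t^2)\,\zeta(3,1).\]
The root of the first polynomial is not integral at $2$, and the roots of the
second are units. Combining them gives
\[\zeta(3,1)=\frac{4\,\zeta^t(2,1,1)-(1+4t)\,\zeta^t(2,2)}{13}.\]
Both $3+4t$ and $1+t+t^2$ vanish at $t=9$ modulo $13$, so $\Z_{(2)}$ cannot be
replaced by $\Z$ in Theorem \ref{thm:main}.
\end{ex}

\end{document}
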